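\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title[Limits of conditioned Brownian motions]{Universality and planar rigidity for Brownian motion conditioned on its location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kill a Brownian motion when it leaves a domain in $\bR^d$, and condition it to be at a given point at a large exponential time. The result is a Markov process with identity covariance and a gradient drift. We ask which processes are weak limits of these as the domain varies.

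When $d\ge3$, every continuous stochastic process with a fixed starting point is such a limit. Moreover, a single typical configuration of Poisson obstacles produces all of them as scaling limits.

The plane is rigid. Every planar limit is Brownian inside its loops, and outside them it can spend time only by filling area. A smooth elliptic diffusion is a limit if and only if it has identity covariance and drift $\nabla\log h$ with $h$ subharmonic. A deterministic path is a limit through simply connected domains if and only if it is non-crossing and spends time at most $1/\pi$ per unit area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A Brownian motion that is conditioned to travel along a narrow pipe keeps very good time. The function $h(x)=e^{\pi x_1/r}\cos(\pi x_2/r)$ is positive and harmonic in the strip $\{|x_2|<r/2\}$, and the first coordinate of the corresponding Doob $h$-transform is a Brownian motion with drift $\pi/r$. The time needed to advance a distance $L$ has mean $Lr/\pi$ and variance $L(r/\pi)^3$. For $r\ll L$ it is almost deterministic, and it equals the area traversed divided by $\pi$.

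In a square pipe of side $r$ in $\bR^3$ the same calculation gives the time $Lr/(\pi\sqrt2)$. The volume traversed is now only $Lr^2$, so time can be spent without using up space.

\begin{example}\label{ex:cards}
Fold a very thin pipe in $\bR^3$ back and forth until it covers a flat square of side $s$. The conditioned motion is held in this square for a time close to $\delta:=s^2/(\pi\sqrt2)$, whatever the width of the pipe. Stack such squares along a line, like cards, at spacing $\delta$, and connect each to the next. For small $s$ we expect the conditioned motion to move along the line at unit speed, with no visible noise. In the plane the squares cannot be stacked.
\end{example}

Evans and Hening \cite{EH19} condition a transient Markov process to be at a regular state $a$ at an independent exponential time, and let the rate go to $0$. The result is the $h$-transform by the Green function with pole $a$. For one-dimensional diffusions they compute its characteristics; in particular, the conditioning does not change the local variance. For Brownian motion started at $x$ and killed on leaving a domain $D\subseteq\bR^d$, the same procedure gives Doob's conditioned Brownian motion \cite{Doo57}. We hold this process at $a$ once it arrives there, and write $\bQ_D^{x,a}$ for its law on $C([0,\infty),\bR^d)$, a space that carries the topology of locally uniform convergence. A \emph{conditioned limit} is a process whose law is a weak limit of laws $\bQ_{D_n}^{x_n,a_n}$.

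The purpose of this paper is to find out how far this kind of conditioning can take a process from where it began. Each $\bQ_D^{x,a}$ is Markov, has identity covariance until it stops, and has a gradient drift. None of these properties puts any constraint on the limits when $d\ge3$, whereas the limits in the plane are severely constrained.

The closest earlier work concerns lifetimes. Cranston and McConnell \cite{CM83} bounded the expected lifetime of a planar $h$-process by a constant $c_*$ times the area of the domain, and built a bounded domain in $\bR^3$ where it is infinite. Griffin, McConnell and Verchota \cite{GMV93} showed that the best constant for simply connected domains is $1/\pi$. Bass and Burdzy \cite{BB92} found critical regularity conditions for bounded expected lifetimes in higher dimensions. We use the two planar inequalities, as well as the idea in \cite{CM83,Chu84} of cutting a path at the levels of $h$. The concentration of passage times through thin regions is also known; see Davis \cite{Dav88} and Burdzy and Salisbury \cite{BS99}. Without conditioning, the limits of killed Brownian motions are Brownian motions with a generalized killing \cite{DMo87}. An analogous closure problem for conductivities was solved in \cite{CS02}. As far as we know, the set of conditioned limits has not been described before.

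We now give the results in the order in which they are proved.

Section~\ref{s:cond} collects the facts we need about conditioning, and Section~\ref{s:corridor} proves a law of large numbers for winding corridors. In Section~\ref{s:high} we deduce the following.

\begin{theorem}\label{t:universal}
Let $d\ge3$ and let $x\neq a$ be points of $\bR^d$. For every continuous process $Y$ with $Y_0=x$ there are domains $D_n$ such that $\bQ_{D_n}^{x,a}$ converges weakly to the law of $Y$.
\end{theorem}

All of these limits already occur for one killed process, Brownian motion among Poisson obstacles \cite{Szn98}.

\begin{corollary}\label{c:poisson}
Let $d\ge3$, and kill Brownian motion on the closed unit balls centered at the points of a homogeneous Poisson process. The following holds for almost every configuration. For every continuous process $Y$ with $Y_0=0$ there are points $x_n,a_n$ and scales $L_n\to\infty$ such that, for the motion $X^n$ started at $x_n$ and conditioned to be at $a_n$ at a large exponential time, $(L_n^{-1}(X^n_{L_n^2t}-x_n))_{t\ge0}$ converges in law to $Y$.
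\end{corollary}

Section~\ref{s:plane} turns to the plane, where $|A|$ denotes area. For a path $w$, let $\sigma(w)\in[0,\infty]$ be the first time from which $w$ is constant. Say that two paths on compact intervals \emph{cross} if every pair of paths that is close enough to them in the uniform norm has intersecting ranges. Call a time $u\in(0,\sigma(w))$ \emph{straddled} if $w|_{[0,s]}$ and $w|_{[t,t']}$ cross for some $s<u<t<t'$. The straddled times form an open set $O(w)$.

\begin{theorem}\label{t:structure}
Let $X$ be a conditioned limit in $\bR^2$.
\begin{itemize}
\item[(a)] For $0<s<t$, the law of $(X_u-X_s)_{s\le u\le t}$ restricted to the event $\{[s,t]\subset O(X)\}$ is absolutely continuous with respect to Wiener measure.
\item[(b)] Almost surely, for all Borel sets $A$,
\[
\Leb\{t<\sigma(X):\ t\notin O(X),\ X_t\in A\}\le c_*|A|.
\]
If the approximating domains are simply connected, then $c_*$ can be replaced by $1/\pi$.
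\end{itemize}
\end{theorem}

Thus a planar limit whose range has zero area is locally Brownian at almost every time before it stops. Section~\ref{s:paths} shows that the area-filling alternative does occur, and that the constant $1/\pi$ is exact. Call $w$ \emph{non-crossing} if, for each $t<\sigma(w)$, the restriction $w|_{[0,t]}$ is a uniform limit of injective piecewise linear paths.

\begin{theorem}\label{t:paths}
A deterministic planar path $w$ is a conditioned limit through simply connected domains if and only if
\begin{itemize}
\item[(i)] $w$ is non-crossing, and
\item[(ii)] $\Leb\{t<\sigma(w): w(t)\in A\}\le|A|/\pi$ for all Borel sets $A$.
\end{itemize}
\end{theorem}

In Section~\ref{s:diffusions} we identify the smooth planar diffusions that are limits, with no restriction on the domains.

\begin{theorem}\label{t:diffusions}
Let $X$ be a non-explosive diffusion in $\bR^2$, started at a point, with generator $\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j+b\cdot\nabla$. Suppose that $\Sigma$ and $b$ are smooth and that $\Sigma$ is everywhere positive definite. Then $X$ is a conditioned limit if and only if $\Sigma$ is the identity and $b=\nabla\log h$ for a smooth, positive, subharmonic function $h$.
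\end{theorem}

Theorem~\ref{t:structure} applies to all planar limits, but we do not claim that its conditions are sufficient for a general random path.

\section{Conditioning at exponential times}\label{s:cond}

Throughout, $d\ge2$. Under $\bP^x$ the process $B$ is a standard Brownian motion started at $x$, and $\tau_D$ is its exit time from $D$. Square brackets denote expectations. Domains are assumed to have a finite Green function $G_D(x,y)=\int_0^\infty p^D_t(x,y)\,dt$ for $x\ne y$, where $p^D$ is the killed transition density.

Let $x\neq a$. Condition the killed motion to be at $a$ at an independent exponential time with rate $\lambda$. Up to that time, its law is the mixture of the killed bridges from $x$ to $a$ in which the length $t$ has weight proportional to $e^{-\lambda t}p_t^D(x,a)\,dt$. As $\lambda\downarrow0$ this converges in total variation to $\bQ_D^{x,a}$, the mixture with weights $p_t^D(x,a)\,dt/G_D(x,a)$. The length $\zeta$ is finite and $X_\zeta=a$. If $D'\subseteq D$ is a domain containing $x$ and $a$, then
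\begin{equation}\label{e:restrict}
\bQ_{D'}^{x,a}=\bQ_D^{x,a}\{\,\cdot\mid X[0,\zeta]\subset D'\}.
\end{equation}

Before time $\zeta$, this is the $h$-process for $h=G_D(\cdot,a)$, which is harmonic in $D\setminus\{a\}$. Recall that, for a positive harmonic function $h$ on a domain $W$, the $h$-process is a strong Markov process with identity covariance and drift $\nabla\log h$ up to its lifetime $\zeta$. Its law $\bQ$ from $x$ satisfies
\begin{equation}\label{e:density}
\bQ[F;\,T<\zeta]=\frac1{h(x)}\bP^x[F\,h(B_T);\,T<\tau_W]
\end{equation}
for stopping times $T$ and nonnegative $\cF_T$-measurable $F$. Consequently, on $\{T<\zeta\}$ and for $\ell>0$,
\begin{equation}\label{e:fall}
\bQ\{h(X_t)\le e^{-\ell}h(X_T)\text{ for some }t\in[T,\zeta)\mid\cF_T\}\le e^{-\ell}.
\end{equation}
An $h$-process killed on leaving a subdomain is the $h$-process of that subdomain.

\begin{theorem}[\cite{CM83,GMV93}]\label{t:CM}
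There is a constant $c_*$ such that, for every planar domain $W$, every positive harmonic function $h$ on $W$ and every starting point, the expected lifetime of the $h$-process is at most $c_*|W|$. If $W$ is simply connected, then it is at most $|W|/\pi$.
\end{theorem}

\section{Conditioned Brownian motion in a corridor}\label{s:corridor}

\subsection{A law of large numbers}

Let $\mathfrak t$ be a finite tree in the nearest neighbor graph of $\bZ^d$, with $0$ as a vertex. The \emph{cell} of a vertex $z$ is $z+(-\frac12,\frac12)^d$. Let $W(\mathfrak t)$ be the union of the cells of $\mathfrak t$ and the open faces crossed by the edges of $\mathfrak t$. The closures of all other faces of the lattice of cells are \emph{walls}. Because $\mathfrak t$ has no cycles, every boundary point of $W(\mathfrak t)$ lies in a wall, and so it is regular.

Fix a leaf $v$, and let $0=z_0,z_1,\ldots,z_N=v$ be the path to it. Call $z_i$ \emph{straight} if $0<i<N$, its degree is two, and $z_{i+1}-z_i=z_i-z_{i-1}$. Put $\iota=i$ on the cell of $z_i$ and on the face by which the path enters it. Put $\iota=0$ on the rest of $W(\mathfrak t)$. Set
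\[
k:=\pi\sqrt{d-1}.
\]

\begin{proposition}\label{p:corridor}
Fix $m$, and consider a sequence of triples $(\mathfrak t,v,h)$ such that
\begin{itemize}
\item $N\to\infty$, and the number $\nu$ of non-straight $z_i$ is $o(N)$;
\item all side branches of $\mathfrak t$ leave the path at one of $z_0,\ldots,z_m$;
\item $h$ is positive and harmonic on $W(\mathfrak t)\setminus\{v\}$, and tends to $0$ at the walls when they are approached from outside the cell of $v$.
\end{itemize}
Let $X$ be the $h$-process started at $0$. For each $\delta>0$, with probability tending to $1$,
\[
\sup_{t<\zeta}|\iota(X_t)-\min(kt,N)|\le\delta N\qquad\text{and}\qquad k\zeta\ge(1-\delta)N.
\]
The greatest depth that $X$ reaches in the side branches is tight.
\end{proposition}

\begin{proof}
Write $W=W(\mathfrak t)$. Constants depend only on $d$ and $m$. Every point is within a bounded distance of a wall, and a bounded ball meets boundedly many cells. By the Markov property, $\bP^y[\tau_W]\le C$ for all $y$, and the probability of covering tree distance $j$ before $\tau_W$ is at most $Ce^{-cj}$.

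\emph{Step 1: a Carleson estimate.} Put $K=3^d+1$. Suppose that $f\ge0$ is harmonic and vanishes at the walls in the part of $W$ at tree distance less than $K$ from a vertex $z$. Then
\begin{equation}\label{e:carleson}
f\le Cf(z)\quad\text{on the cell of }z.
\end{equation}
Indeed, restrict $f$ to the component of $W\cap(z+(-1,1)^d)$ that contains $z$, and extend it by zero. This gives a subharmonic function on $z+(-1,1)^d$. The component meets at most $3^d$ cells. In each of them, Harnack's inequality bounds $f$ by $Cf(z)$ times a fixed negative power of the distance to the boundary of the cell. Hence $\int f^p\le Cf(z)^p$ for some $p>0$. The sub-mean value inequality for $p$-th powers of nonnegative subharmonic functions, valid up to a constant for every $p>0$, gives \eqref{e:carleson}.

\emph{Step 2: occupation times.} By \eqref{e:carleson} and the maximum principle,
\begin{equation}\label{e:behind}
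h\le Ch(z_i)\quad\text{on }\{\iota\le i\},\qquad m\le i\le N-K.
\end{equation}
In particular, $h\le Ch(0)$ on $\{\iota\le K+m\}$. The occupation density of $X$ is $G_W(0,\cdot)h/h(0)$, so the expected time in this set is at most $C$. Also, $h\le Ce^{-cj}h(0)$ at depth $j$ in a side branch, and so \eqref{e:fall} gives the last assertion of the proposition.

Now let $K+m\le i\le N-K$. On the sphere of radius $\frac14$ about $z_i$ we have $h\ge ch(z_i)$. We also have $G_W(\cdot,z_i)\le C$ there, by the mean value property and $\bP^{z_i}[\tau_W]\le C$. The maximum principle yields $G_W(0,z_i)h(z_i)\le Ch(0)$. Applying \eqref{e:carleson} to both $G_W(0,\cdot)$ and $h$, we find that the expected time in the cell of $z_i$ is at most $C$.

\emph{Step 3: the drift.} For $M>K+m$, call the cell of $z_i$ \emph{good} if all $z_j$ with $|j-i|\le M$ are straight. We claim that
\begin{equation}\label{e:drift}
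|\partial\log h-k|\le\eta(M)\quad\text{on good cells},
\end{equation}
where $\partial$ is the derivative in the direction of the path and $\eta(M)\to0$ as $M\to\infty$.

Take any sequence of good cells with $M\to\infty$. Choose coordinates so that the cell is centered at the origin and the path runs in direction $e_1$, and normalize $h$ to be $1$ at the origin. These functions are locally uniformly bounded, by Harnack's inequality and \eqref{e:carleson}. Extend them by odd reflection in the lateral walls. A subsequence converges, with all derivatives, to a function $g$ that is positive and harmonic in $\bR\times(-\frac12,\frac12)^{d-1}$ and vanishes on the sides. By \eqref{e:behind}, $g$ is bounded for $x_1<0$.

Expand $g$ in the Dirichlet eigenfunctions $\phi_j$ of the cross-section, where $\phi_1=\prod_{i\ge2}\cos\pi x_i$. The coefficients are $A_je^{k_jx_1}$, with $k_1=k$ and $k_j>k$ for $j>1$. Since $g\ge0$ and $|\phi_j|\le C_j\phi_1$, each coefficient is bounded by a multiple of the first. Thus $g=e^{kx_1}\phi_1$. The reflected functions vanish on the hyperplanes $x_i=\pm\frac12$, $i\ge2$, so their quotients by $\phi_1$ converge to $e^{kx_1}$ in $C^1$ on the closed cell. This proves \eqref{e:drift}.

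\emph{Step 4: It\^o's formula.} Fix a large $M$. The good cells form at most $\nu$ straight runs, and they include all but $o(N)$ cells of the path. Choose $\psi\in C^2(W)$, with $\psi(0)=0$, that is locally constant off the runs and depends only on the axial coordinate in each run. We require $\partial\psi=1$ on a run, except in its two end cells, where $0\le\partial\psi\le1$ and $|\Delta\psi|\le C$. Then $\sup|\psi-\iota|=o(N)$.

Let $A_t$ be the time spent in good cells up to $t$. By Step 2, $\bQ[A_\zeta]\le CN$. The martingale part of $\psi(X_t)$ has quadratic variation at most $A_t$. It\^o's formula, \eqref{e:drift} and Step 2 give
\[
\bQ\Big[\sup_{t<\zeta}|\iota(X_t)-kA_t|\Big]\le C\sqrt N+C\eta(M)N+o(N).
\]
Let $T$ be the first time that $\iota(X)\ge N-K$. By \eqref{e:density}, \eqref{e:behind} and optional stopping, $T<\zeta$ almost surely. By Step 2, $\bQ[T-A_T]=o(N)$.

Given $\delta$, take $M$ and then $N$ large. With probability close to $1$ we have $|\iota(X_t)-kA_t|\le\delta N$ for all $t<\zeta$, and $0\le t-A_t\le\delta N$ for all $t\le T$. Then $\iota(X_t)=kt+O(\delta N)$ for $t\le T$, and $kT=N+O(\delta N)$. Because $A$ is nondecreasing, $\iota(X_t)\ge N-O(\delta N)$ for $T<t<\zeta$.
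\end{proof}

\subsection{Corridors that follow a given path}

\begin{definition}
A \emph{plan} consists of a simple polygonal arc $\gamma$ and disjoint, closed, two-dimensional rectangles $R_1,\ldots,R_p$, $p\ge1$. All vertices are rational and all edges are parallel to the axes. Each $\gamma\cap R_j$ is a side of $R_j$, and $\gamma$ traverses these sides in order.

Put $t_j=(|R_1|+\cdots+|R_j|)/k$, where $|R_j|$ is the area, and call $t_p$ the \emph{duration}. Let $\Gamma_j$ be the union of $R_j$ and the adjoining components of $\gamma\setminus\bigcup_iR_i$. The plan \emph{follows} a path $w$ \emph{within} $\epsilon$ if $|y-w(t)|<\epsilon$ for all $j$, $y\in\Gamma_j$ and $t\in[t_{j-1},t_j]$.
\end{definition}

Let $r\downarrow0$ through values for which all vertices lie in $2r\bZ^d$, and view $\gamma$ as a path in $r\bZ^d$. Replace its passage along the side of $R_j$ by a path that runs alternately up and down the columns of $R_j$ perpendicular to that side. The result is self-avoiding. It has $|R_j|r^{-2}+O(r^{-1})$ vertices in $R_j$, $O(r^{-1})$ other vertices, and $O(r^{-1})$ turns.

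Suppose that the plan follows $w$ within $\epsilon$. Take any tree that consists of this lattice path and, possibly, a bounded number of extra initial steps from which side branches leave. Form its corridor with cells of side $r$, and let $h$ be as in Proposition~\ref{p:corridor}. That proposition, Brownian scaling and the continuity of $w$ show that
\begin{equation}\label{e:follow}
\lim_{r\downarrow0}\bQ\Big\{\sup_{t<\zeta}|X_t-w(t\wedge t_p)|<2\epsilon,\ \zeta>t_p-\epsilon\Big\}=1.
\end{equation}

\section{Conditioned limits in three or more dimensions}\label{s:high}

We build one corridor for each of finitely many possible paths. A fixed point argument then makes a single target point select the corridors with the correct probabilities.

\bigskip\noindent
{\bf Proof of Theorem~\ref{t:universal}.}
Assume that $x=0$. Finitely supported laws are weakly dense, so we may suppose that $Y$ equals the path $w_i$ with probability $q_i>0$, $1\le i\le m$. Fix a horizon $t_*$ and $\epsilon>0$.

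We first choose, for each $i$, a plan of duration greater than $t_*+\epsilon$ that follows $w_i$ within $\epsilon$. Let all the rectangles be squares with the same small rational side $s$. Put the $j$-th square of plan $i$ near $w_i(js^2/k)$, using distinct parallel planes that miss $0$ and $a$. Because $d\ge3$, we can connect consecutive squares by short polygonal arcs that go around the other squares and avoid the arcs already drawn. Let all $m$ arcs start along a short piece of the positive $e_2$ axis and leave it, at different points, in direction $e_3$. Apart from this common piece the plans are disjoint. We also arrange that they avoid $a$, and that each arc ends with a straight segment outside the squares. The union of the plans does not disconnect $\bR^d$.

Translate the lattice path of plan $i$ by $(i-1)re_1$. For small $r$ the translated paths are disjoint, since near the common piece they lie in different hyperplanes. Join their initial vertices along the $e_1$ axis. This gives a tree with $m$ arms. Let $W$ be its corridor. For small $r$, the outer side of the far face of the last cell in each arm can be joined to $a$ in $\bR^d\setminus\overline W$.

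Let $\rho$ range over the simplex $\mathcal S=\{\rho\in[0,1]^m:\sum_i\rho_i=1\}$. In the far face of arm $i$ open a window $F_i$, a concentric open $(d-1)$-cube of side $r\rho_i/2$. Let $D_\rho$ be the component of $(\bR^d\setminus\partial W)\cup F_1\cup\cdots\cup F_m$ that contains $0$. At least one window is nonempty, so $a\in D_\rho$. On $W$, the function $h=G_{D_\rho}(\cdot,a)$ decomposes as
\[
h=\sum_{i=1}^mh_i,\qquad h_i(y):=\bP^y[h(B_{\tau_W});\,B_{\tau_W}\in F_i].
\]
By \eqref{e:density}, the law $\bQ_{D_\rho}^{0,a}$ up to the exit from $W$ is the mixture of the $h_i$-processes in $W$ with weights $\pi_i(\rho):=h_i(0)/h(0)$.

We check that $\pi:\mathcal S\to\mathcal S$ is continuous. Let $\chi$ be the uniform probability density on a small ball about $a$. By the mean value property and the strong Markov property,
\[
h_i(0)=\bP^0\Big[\int_0^{\tau_{D_\rho}}\chi(B_t)\,dt;\ B_{\tau_W}\text{ is in the far face of arm }i\Big].
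\]
Fix $\rho$. The rims of the windows, and the centers of the empty ones, form a compact polar set. By transience, almost every path stays a positive distance from it. For such a path, $\tau_{D_\rho}$ does not change when $\rho$ is perturbed slightly. Dominated convergence gives the continuity.

If $\rho_i=0$, then $\pi_i(\rho)=0$. A continuous map of a simplex that sends every face into itself is onto; this is a standard consequence of Brouwer's theorem. We can therefore choose $\rho=\rho(r)$ so that $\pi_i(\rho)=q_i$ for all $i$.

Each $h_i$ satisfies the hypothesis of Proposition~\ref{p:corridor} for the leaf of arm $i$. By \eqref{e:follow}, for small $r$ there is a coupling of $\bQ_{D_\rho}^{0,a}$ with $Y$ in which $\sup_{t\le t_*}|X_t-Y_t|<2\epsilon$ with probability at least $1-\epsilon$. Let $\epsilon\downarrow0$ and $t_*\uparrow\infty$. \qed

\bigskip\noindent
{\bf Proof of Corollary~\ref{c:poisson}.}
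By Theorem~\ref{t:universal} and \eqref{e:restrict}, there is a countable family of laws $\bQ_D^{0,a}$, with $D$ bounded, that is dense among the laws of continuous processes started at $0$. Fix one of them and a rational $\epsilon>0$. Choose a compact connected set $K\subset D$ that contains the whole path with probability at least $1-\epsilon$.

For each large integer $L$, there is a positive probability that the obstacles cover $L\partial D$ and miss $LK$. This event depends on a bounded region, so almost surely some translate of it occurs. After translating and rescaling, one component $D'$ of the complement of the obstacles satisfies $K\subset D'\subseteq D$. By \eqref{e:restrict}, $\bQ_{D'}^{0,a}$ is within $\epsilon$ of $\bQ_D^{0,a}$ in total variation. Only countably many events have been used. \qed

\section{Conditioned limits in the plane: structure}\label{s:plane}

From now on $d=2$.

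\subsection{Levels of the Green function}

Consider one law $\bQ=\bQ_D^{x,a}$. Put $h=G_D(\cdot,a)$, $S(z)=\log(h(z)/h(x))$ and $S_t=S(X_t)$. The process $S_t$ is continuous on $[0,\zeta)$, starts at $0$, and tends to $+\infty$ at $\zeta$.

Fix $\ell\ge1$ and put $m=\ell^2$. Fix $y_0\in(-m,0]$ and set $y_i=y_0+im$ for $i\in\bZ$. Let $T_0=0$, and for $i\ge1$ let $T_i$ be the first time that $S_t=y_i$. Let $T_i'$ be the first time after $T_i$ that $X$ leaves the band
\[
W_i:=\{z\in D:\ y_i-\ell<S(z)<y_{i+1}\}.
\]
The intervals $[T_i,T_i']$, $i\ge0$, and the times in them, are called \emph{regular}. The other times in $[0,\zeta)$ are \emph{irregular}. On a regular interval $S_t$ oscillates by at most $2m$. At a regular time $u$ we have $\sup_{t\le u}S_t\le S_u+2m$.

\begin{lemma}\label{l:irregular}
For every disc $U_0$, the expected amount of irregular time before $X$ leaves $U_0$ is at most $6c_*|U_0|e^{-\ell}$.
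\end{lemma}

\begin{proof}
Divide $(T_i',T_{i+1})$ into stages $j=0,1,\ldots$. Stage $j$ begins when $S_t$ first falls to $y_{i-j}-\ell$, and ends when it leaves $(y_{i-j-1}-\ell,\,y_{i+1})$. By \eqref{e:fall}, this stage occurs with probability at most $e^{-\ell-jm}$. By Theorem~\ref{t:CM}, its conditional expected length before the exit from $U_0$ is at most $c_*|U_0\cap\{y_{i-j-1}-\ell<S<y_{i+1}\}|$. As $i$ varies, a point lies in at most $j+3$ of these sets. Finally, $\sum_{j\ge0}(j+3)e^{-j}<6$.
\end{proof}

\subsection{Passage to the limit}\label{s:limit}

Let $X^n$ have law $\bQ_{D_n}^{x_n,a_n}$, and suppose that $X^n$ converges in law to $X$. Write $h_n$, $S^n$ and $\zeta_n$ for the associated objects, and put $\sigma=\sigma(X)$. A \emph{rational interval} is a nondegenerate compact interval with positive rational endpoints. For such an interval $I$, let $H_n(I)$ be the oscillation of $S^n_t$ over $I$, with $H_n(I)=\infty$ unless $I\subset[0,\zeta_n)$.

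Pass to a subsequence and use Skorokhod's representation. We may then assume that $a_n\to a\in\bR^2\cup\{\infty\}$, and that on one probability space, almost surely,
\[
X^n\to X\text{ locally uniformly},\qquad H_n(I)\to H(I)\in[0,\infty]\text{ for all rational }I.
\]
Note that $\liminf_n\zeta_n\ge\sigma$. Let $O'$ be the union of the interiors of the rational intervals with $H(I)<\infty$. Oscillation is monotone and is subadditive over overlapping intervals, so $H(I)<\infty$ for every rational $I\subset O'$.

\begin{lemma}\label{l:ac}
Let $I=[s,t]$ be rational. The law of $(X_u-X_s)_{u\in I}$ restricted to $\{H(I)<\infty\}$ is absolutely continuous with respect to Wiener measure. Also, for Borel sets $A$ and $M<\infty$,
\begin{equation}\label{e:bounded}
\bP\{X^n_t\in A,\ H_n(I)\le M\}\le\frac{e^M|A|}{2\pi(t-s)}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the past at time $s$. By \eqref{e:density}, the law of $X^n|_I$ restricted to $\{H_n(I)\le M\}$ is at most $e^M$ times that of Brownian motion started at $X^n_s$. This gives \eqref{e:bounded}. With Fatou's lemma it also gives $\bP[F(X_{s+\cdot}-X_s);\,H(I)<M]\le e^M\bP^0[F]$ for bounded continuous $F\ge0$.
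\end{proof}

The next lemma says that if the Green function changes by a large factor, then the path does not return to its past.

\begin{lemma}\label{l:cut}
For rational $0<s<s'<t$,
\[
\lim_{n\to\infty}\bP\{t<\sigma,\ H([s',t])=\infty,\ X^n[0,s]\cap X^n[t,\infty)\ne\emptyset\}=0.
\]
\end{lemma}

\begin{proof}
Fix $\ell$ and a disc $U_0$, and take $y_0=0$. By Lemma~\ref{l:irregular}, there is a deterministic $u=u_n\in[s,s']$ for which the probability that $u$ is irregular and precedes the exit from $U_0$ is at most $6c_*|U_0|e^{-\ell}/(s'-s)$.

Suppose that $u$ is regular, $t<\zeta_n$ and $H_n([s',t])>5m$. Apply \eqref{e:fall} at time $u$, and again at the first later time that $S^n$ reaches $S^n_u+4m$. Outside an event of probability $2e^{-\ell}$, neither time is followed by a fall to $\ell$ below its level. The bound on $H_n$ then forces $S^n$ to reach $S_u^n+4m$ by time $t$, and so $S^n>S^n_u+3m$ on $[t,\zeta_n)$. On the other hand, $S^n\le S^n_u+2m$ on $[0,s]$. Since $S^n$ is a function of the position, and $a_n\notin X^n[0,s]$, the two ranges are disjoint. Let $n\to\infty$, then $\ell\to\infty$, and then $U_0\uparrow\bR^2$.
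\end{proof}

We now turn the inequalities of Theorem~\ref{t:CM} into almost sure local bounds with the same constants. Define the random measure
\[
\mu(A):=\Leb\{t<\sigma:\ t\notin O',\ X_t\in A\}.
\]

\begin{lemma}\label{l:area}
Almost surely $\mu(A)\le c_*|A|$ for all Borel sets $A$. If the $D_n$ are simply connected, then $c_*$ can be replaced by $1/\pi$.
\end{lemma}

\begin{proof}
Fix an open disc $U$, a closed disc $A\subset U$, an open disc $U_0$, a time $t_*$, and numbers $\ell\ge1$ and $\epsilon,\eta\in(0,1)$. Put $c=c_*$ and $\Lambda=c(1+1/\ell)|U|$. By averaging over $y_0$, we can choose it for each $n$ so that
\[
\sum_{i\ge0}|W_i\cap U|\le(1+\ell/m)|U|=(1+1/\ell)|U|.
\]
Let $\Theta_i$ be the smaller of $\epsilon$ and the time that $X^n$ takes after $T_i$ to leave $W_i\cap U$. It is zero if $X^n_{T_i}\notin U$. By Theorem~\ref{t:CM}, the conditional means of the $\Theta_i$ given $\cF_{T_i}$ have sum at most $\Lambda$. The centered variables are martingale differences, and the sum of their variances is at most $\epsilon\Lambda$. Therefore
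\begin{equation}\label{e:cheb}
\bP\Big\{\sum_i\Theta_i>\Lambda+\eta\Big\}\le\epsilon\Lambda/\eta^2.
\end{equation}

Let $E$ be the event that $t_*<\sigma$, that $X[0,t_*]\subset U_0$, and that the modulus of continuity of $X$ on $[0,t_*+1]$ at $\epsilon$ is less than the distance from $A$ to $U^c$. On $E$, split the set $Z=\{t\le t_*:t\notin O',\,X_t\in A\}$ into three parts according to the regular intervals of $X^n$, with $n$ large.

The first part consists of irregular times, and Lemma~\ref{l:irregular} controls it.

The second part lies in regular intervals of length at most $\epsilon$. If such an interval meets $Z$, then $X^n$ stays in $U$ throughout it, and its length is $\Theta_i$. This part has measure at most $\sum_i\Theta_i$.

The third part lies in the longer regular intervals, of which at most $t_*/\epsilon+1$ meet $[0,t_*]$. Given $\delta>0$, cover the compact set $Z\setminus[0,\delta)$ by the interiors of finitely many rational intervals of length less than $\delta$, each interior meeting $Z$. All of these have $H=\infty$, so for large $n$ none is contained in a regular interval. Hence $Z\setminus[0,\delta)$ meets a regular interval only within $\delta$ of its ends. The measure of the third part thus tends to $0$ as $n\to\infty$.

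Together with \eqref{e:cheb}, this gives
\[
\bP(E\cap\{\Leb(Z)>\Lambda+3\eta\})\le\epsilon\Lambda/\eta^2+6c_*|U_0|e^{-\ell}/\eta.
\]
Let $\epsilon\downarrow0$, $\ell\uparrow\infty$, $\eta\downarrow0$ and $U_0\uparrow\bR^2$, in that order. Using rational $t_*$ and rational discs, we conclude that almost surely $\mu(U)\le c|U|$ for all open discs $U$. Differentiation of measures proves the first claim.

Suppose now that the $D_n$ are simply connected, and that $a\notin\overline U$. For large $n$, the inside of a Jordan curve in $W_i\cap U$ lies in $U\cap D_n$, where $h_n$ is harmonic. By the maximum principle it lies in $W_i$. The components of $W_i\cap U$ are therefore simply connected, and the argument applies with $c=1/\pi$. So the density of $\mu$ is at most $1/\pi$ almost everywhere.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{t:structure}.}
Suppose that $u\in O(X)$. Crossing is preserved when the time intervals are enlarged. So there are rationals $0<s<s'<u<t<\sigma$ and $t'>t$ such that $X|_{[0,s]}$ and $X|_{[t,t']}$ cross. Then $X^n[0,s]$ meets $X^n[t,t']$ for all large $n$. By Lemma~\ref{l:cut}, outside one null set this implies $H([s',t])<\infty$. Thus
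\begin{equation}\label{e:OO}
O(X)\subseteq O'\quad\text{almost surely},
\end{equation}
and (a) follows from Lemma~\ref{l:ac}.

For a planar Brownian motion and a fixed $u>0$, the probability that the pieces on $[u-2\delta,u-\delta]$ and $[u+\delta,u+2\delta]$ cross is positive, since transversal segments cross. By scaling it does not depend on $\delta$. Apply Blumenthal's law to the forward and backward motions from $u$: almost surely the pieces cross for arbitrarily small $\delta$. By Lemma~\ref{l:ac} and Fubini's theorem, $O'\setminus O(X)$ is almost surely Lebesgue null. Now (b) follows from Lemma~\ref{l:area}. \qed

\section{Conditioned limits in the plane: deterministic paths}\label{s:paths}

\noindent
{\bf Proof of Theorem~\ref{t:paths}.}
Suppose that $X=w$ is a limit through simply connected domains, and use the notation of Section~\ref{s:limit}. Wiener measure has no atoms, so Lemma~\ref{l:ac} shows that almost surely $H(I)=\infty$ for every $I$. Then $O'$ is empty, and Lemma~\ref{l:area} gives (ii).

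For (i), take a fine rational partition $0=u_0<\cdots<u_p<\sigma(w)$. By Lemma~\ref{l:cut}, for large $n$ there is a realization of $X^n$ that is uniformly close to $w$ on $[0,u_p]$ and whose non-consecutive pieces $X^n[u_{j-1},u_j]$ are disjoint. A close polygonal approximation has the same properties. Erase its loops in chronological order. Each erased loop involves at most two consecutive pieces, so the resulting simple arc can be parametrized to stay uniformly close to $w$.

Conversely, suppose that (i) and (ii) hold. A constant path is obtained from shrinking discs, so assume that $\sigma(w)>0$, and fix $0<t_*<\sigma(w)$ and $\epsilon>0$. It is enough to find a plan that follows $w$ within $\epsilon$ and has duration within $\epsilon$ of $t_*$. Indeed, the corridor $W$ of its lattice path is simply connected, and \eqref{e:follow} applies to $h=G_W(\cdot,v)$, where $v$ is the last vertex. We can then let $\epsilon\downarrow0$ and $t_*\uparrow\sigma(w)$.

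Take a square grid with small rational mesh $\delta$. Choose an injective piecewise linear path $\gamma_0$ within $\eta\ll\delta$ of $w$ on $[0,t_*]$, in general position with respect to the grid. The grid lines cut $\gamma_0$ into finitely many arcs, with durations $l_1,\ldots,l_p$. By (ii), the arcs in any one square have total duration at most $(\delta+2\eta)^2/\pi$. Put $\theta=\delta^2/(\delta+3\eta)^2$. We can then choose disjoint closed rational rectangles $R_j$, with $R_j$ inside the open square of arc $j$, and with $|R_j|$ as close as we like to $\theta\pi l_j$.

Attach a tiny rectangle to each arc, along one of the rectangle's sides. These rectangles are to be disjoint, to lie inside the open squares, and to meet $\gamma_0$ nowhere else. In each square there is a piecewise linear homeomorphism, equal to the identity on the boundary, that carries the tiny rectangles affinely onto the corresponding $R_j$. This holds because the complements of the two families are discs with the same number of holes.

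The image of $\gamma_0$ is a simple polygonal arc that meets each $R_j$ exactly in a side, and its $j$-th piece is still in the same square. Replace the parts outside the rectangles by nearby rational staircases. This yields a plan. Since $k=\pi$, its times $t_j$ are close to $\theta(l_1+\cdots+l_j)$. The plan has the required properties when $\delta$ and $\eta/\delta$ are small. \qed

\begin{example}
Hilbert's curve is non-crossing and carries Lebesgue measure on $[0,1]$ to area on the unit square. If it is run at a constant rate for a total time $t_*$, then it is a limit through simply connected domains exactly when $t_*\le1/\pi$. By Theorem~\ref{t:structure}, no nonconstant Lipschitz path is a planar limit through any domains. In particular, Example~\ref{ex:cards} has no planar counterpart.
\end{example}

\section{Conditioned limits in the plane: diffusions}\label{s:diffusions}

We use three standard results.
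\begin{itemize}
\item A Green function $G_D(\cdot,a)$ has a subharmonic extension to $\bR^2\setminus\{a\}$ that vanishes quasi-everywhere off $D$ \cite{AG01}. A uniformly bounded sequence of subharmonic functions on a disc has a subsequence that converges in $L^1$ \cite{Hor94}.
\item The support of a smooth Stratonovich equation contains the solutions driven by smooth paths \cite{SV72}. In particular, a smooth elliptic diffusion charges every nonempty open set of paths from its starting point.
\item Let $V\ge0$ be smooth with compact support in a disc $\Omega$. One can remove finitely many disjoint closed discs, within any given neighborhood of the support, to obtain domains $D_n\subseteq\Omega$ whose Green operators converge strongly in $L^2(\Omega)$ to the Dirichlet Green operator of $\frac12\Delta-V$ \cite{DMa95}. This is the ``crushed ice'' effect of \cite{RT75}.
\end{itemize}

\medskip\noindent
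{\bf Proof of Theorem~\ref{t:diffusions}.}
\emph{Necessity.} Use the notation of Section~\ref{s:limit}; here $\sigma=\infty$. Choose concentric open discs $K$ and $K'$ with $\overline K\subset K'$ and $a\notin\overline{K'}$. Given any open disc $U$, there is a nonempty open set $\mathcal G$ of paths $w$ from $X_0$ such that
\begin{itemize}
\item $w|_{[0,1/2]}$ and $w|_{[4,5]}$ cross;
\item $w(1)\in K$, $w[1,2]\subset K'$, and $K$ misses the unbounded component of the complement of $w[1,2]$;
\item $w(3)\in U$.
\end{itemize}
The event $\{X\in\mathcal G\}$ has positive probability, and on it $H([1,3])<\infty$ by \eqref{e:OO}. By Lemma~\ref{l:ac}, $X$ then has Brownian quadratic variation on $[1,3]$, so $\Sigma(X_3)$ is the identity. Since $U$ is arbitrary, $\Sigma$ is the identity everywhere.

The law of the diffusion from any point $y$ therefore has the density
\[
\mathcal E_t=\exp\Big(\int_0^tb(B_s)\circ dB_s-\int_0^tV(B_s)\,ds\Big),\qquad V:=\tfrac12(\operatorname{div}b+|b|^2),
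\]
with respect to $\bP^y$ on $\cF_t$. In particular, the time $1$ is almost surely straddled. By \eqref{e:OO}, $\bP\{H([s,1])<\infty\}\to1$ as $s\uparrow1$.

For large $n$ put $g_n=h_n/\sup_Kh_n$, where $h_n$ is extended subharmonically. Along a subsequence, $g_n\to g$ in $L^1(K)$. Approximate $g$ in $L^1$ by continuous functions, and apply \eqref{e:bounded} with $I=[s,1]$. This shows that
\begin{equation}\label{e:gconv}
g_n(X^n_1)\to g(X_1)\quad\text{in probability on }\{X_1\in K\}.
\end{equation}
On $\{X\in\mathcal G\}$, the maximum principle gives $\sup_Kh_n\le\max_{1\le t\le2}h_n(X^n_t)$ for large $n$. Hence $g_n(X^n_1)\ge e^{-H_n([1,2])}$ there. It follows that $g>0$ on a set of positive area.

Let $\varphi\ge0$ be continuous with compact support in $K$. Let $F\ge0$ be a bounded continuous function of a path on $[0,t]$ that vanishes unless the path ends in $K$. The Markov property, \eqref{e:density} and the bound $g_n\le1$ on $K$ give
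\[
\bP\big[\varphi(X^n_1)\,g_n(X^n_1)\,F(X^n_{1+\cdot});\ 1+t<\zeta_n\big]\le\bP\big[\varphi(X^n_1)\,\bP^{X^n_1}[F]\big].
\]
Let $n\to\infty$, using \eqref{e:gconv} and the Markov property of $X$:
\[
\bP\big[\varphi(X_1)\,g(X_1)\,\bP^{X_1}[F\mathcal E_t]\big]\le\bP\big[\varphi(X_1)\,\bP^{X_1}[F]\big].
\]
As $X_1$ has a positive density, there is a point $y\in K$ with $g(y)>0$ such that, for all rational $t$, we have $\mathcal E_t\le1/g(y)$ $\bP^y$-almost surely on $\{B_t\in K\}$. By the support theorem, every smooth loop $\gamma:[0,t]\to\bR^2$ based at $y$ satisfies
\[
\oint_\gamma b\cdot d\gamma-\int_0^tV(\gamma(s))\,ds\le-\log g(y).
\]
Running a fixed loop many times in unit time, in either direction, shows that its circulation is zero. So $b=\nabla\log h$ for a smooth positive $h$, and $V=\Delta h/(2h)$. A loop that waits for a long time at a point $z$ shows that $V(z)\ge0$. Thus $h$ is subharmonic.

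\emph{Sufficiency.} Write $U_R=\{|z|<R\}$. Fix $t$ and $\epsilon>0$, and choose $R$ so that $X$ stays in $U_R$ up to time $t$ with probability greater than $1-\epsilon$. Put $\Omega=U_{R+3}$ and take $a$ with $|a|=R+2$. Let $f$ be the Green function of $\Omega\setminus\overline{U_R}$ with pole $a$, extended by zero to $\overline{U_R}$. Choose $M$ so that $Mf>h+1$ on $\partial U_{R+1}$.

Let $\tilde h$ be a smoothly regularized maximum of $h$ and $Mf$ in $U_{R+1}$, and let it be $Mf$ in the rest of $\Omega$. For a fine enough regularization, $\tilde h=h$ near $\overline{U_R}$ and $\tilde h=Mf$ near $\partial U_{R+1}$. So $\tilde h$ is smooth, positive and subharmonic in $\Omega\setminus\{a\}$. The function $\tilde V=\Delta\tilde h/(2\tilde h)$, taken to be $0$ at $a$, is smooth and nonnegative, with compact support in $U_{R+1}$. Moreover, $\tilde h/M$ is the Green function of $\frac12\Delta-\tilde V$ in $\Omega$ with pole $a$. The $\tilde h$-transform of Brownian motion in $\Omega$ killed at rate $\tilde V$ agrees with our diffusion until it leaves $U_R$.

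Take crushed ice domains $D_n$ for $\tilde V$, with holes in $U_{R+1}$. The killed semigroups converge strongly in $L^2(\Omega)$. Let $\chi$ be the uniform probability density on a small disc about $a$. By the mean value property, $G_{D_n}(\cdot,a)-G_{D_n}\chi$ does not depend on $n$, and so $G_{D_n}(\cdot,a)\to\tilde h/M$ in $L^2$. By \eqref{e:density}, along a subsequence and for almost every $y$, the finite-dimensional distributions of $\bQ_{D_n}^{y,a}[\,\cdot\,;\,t<\zeta]$ at rational times in $[0,t]$ converge to those of the $\tilde h$-transform on the same event.

For large $n$ these measures on paths are dominated by a fixed multiple of the finite measure $\bP^y[\,\cdot\;G_\Omega(B_t,a);\,t<\tau_\Omega]$. They are therefore tight, and they converge weakly. The law of the diffusion depends continuously on its starting point. Let $y\to X_0$, $\epsilon\downarrow0$ and $t\uparrow\infty$. \qed

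\begin{example}
Consider the Ornstein--Uhlenbeck process $dX_t=\gamma X_t\,dt+dB_t$ in $\bR^2$. Here $h(z)=e^{\gamma|z|^2/2}$ and $\Delta h=(2\gamma+\gamma^2|z|^2)h$. The process is a conditioned limit if and only if $\gamma\ge0$. It is never one if a rotation is added to the drift or the variance is changed. By Theorem~\ref{t:universal}, all of these processes are conditioned limits once the plane is placed inside $\bR^3$.
\end{example}

\begin{thebibliography}{GMV93}

\bibitem[AG01]{AG01} D.~H. Armitage and S.~J. Gardiner, \emph{Classical potential theory}, Springer, London, 2001.

\bibitem[BB92]{BB92} R.~F. Bass and K.~Burdzy, \emph{Lifetimes of conditioned diffusions}, Probab. Theory Related Fields \textbf{91} (1992), 405--443.

\bibitem[BS99]{BS99} K.~Burdzy and T.~S. Salisbury, \emph{On minimal parabolic functions and time-homogeneous parabolic $h$-transforms}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3499--3531.

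\bibitem[CS02]{CS02} M.~Camar-Eddine and P.~Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. \textbf{12} (2002), 1153--1176.

\bibitem[Chu84]{Chu84} K.~L. Chung, \emph{The lifetime of conditional Brownian motion in the plane}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{20} (1984), 349--351.

\bibitem[CM83]{CM83} M.~Cranston and T.~R. McConnell, \emph{The lifetime of conditioned Brownian motion}, Z. Wahrsch. Verw. Gebiete \textbf{65} (1983), 1--11.

\bibitem[DMa95]{DMa95} G.~Dal Maso and A.~Malusa, \emph{Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{125} (1995), 99--114.

\bibitem[DMo87]{DMo87} G.~Dal Maso and U.~Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. \textbf{15} (1987), 15--63.

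\bibitem[Dav88]{Dav88} B.~Davis, \emph{Conditioned Brownian motion in planar domains}, Duke Math. J. \textbf{57} (1988), 397--421.

\bibitem[Doo57]{Doo57} J.~L. Doob, \emph{Conditional Brownian motion and the boundary limits of harmonic functions}, Bull. Soc. Math. France \textbf{85} (1957), 431--458.

\bibitem[EH19]{EH19} S.~N. Evans and A.~Hening, \emph{Markov processes conditioned on their location at large exponential times}, Stochastic Process. Appl. \textbf{129} (2019), 1622--1658.

\bibitem[GMV93]{GMV93} P.~S. Griffin, T.~R. McConnell, and G.~Verchota, \emph{Conditioned Brownian motion in simply connected planar domains}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{29} (1993), 229--249.

\bibitem[H\"or94]{Hor94} L.~H\"ormander, \emph{Notions of convexity}, Birkh\"auser, Boston, 1994.

\bibitem[RT75]{RT75} J.~Rauch and M.~Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

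\bibitem[SV72]{SV72} D.~W. Stroock and S.~R.~S. Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~III, Univ. California Press, 1972, pp.~333--359.

\bibitem[Szn98]{Szn98} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, Berlin, 1998.

\end{thebibliography}
\end{document}
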